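\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\var}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
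\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Symmetry threshold for the H\'enon type $N$-Liouville equation]{The sharp symmetry threshold for the H\'enon type $N$-Laplacian Liouville equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite mass solutions of
\[
-\Delta_Nu=|x|^{N\al}e^u,\qquad x\in\R^N .
\]
For all sufficiently large $N$, we prove that every such solution is radial, and hence explicit, when $0<\al\le2^{1/(N-1)}-1$. No symmetry, stability or closeness assumption is made. The range is optimal: non-radial solutions exist for exponents arbitrarily close to $2^{1/(N-1)}-1$ from above. Thus symmetry is lost when the total mass passes that of two standard bubbles, long before the radial solution becomes degenerate. The proof combines a Bochner identity on a negatively curved cone with isoperimetric and logarithmic Sobolev estimates whose constants do not depend on the dimension.
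\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weak solutions $u\in W^{1,N}_{loc}(\R^N)$ of
\begin{equation}\label{eq}
-\Delta_Nu=|x|^{N\al}e^u\quad\text{in }\R^N,\qquad\int_{\R^N}|x|^{N\al}e^u\dd x<+\infty,
\end{equation}
where $\Delta_Nu=\dv(|\nabla u|^{N-2}\nabla u)$ and $\al>-1$. The radial solutions are (see \cite[Theorem 1.1]{DDGL})
\begin{equation}\label{rad}
U_{\lambda,\al}(x)=\ln\frac{N\big(\frac{N^2}{N-1}\big)^{N-1}(1+\al)^N\lambda^{N(1+\al)}}{\big(1+(\lambda|x|)^{\frac{N(1+\al)}{N-1}}\big)^N},\qquad\lambda>0.
\end{equation}
The translates of $U_{\lambda,0}$ are called standard bubbles. We ask for which $\al$ the family \eqref{rad} contains all solutions.

\subsection{Background and main results}
For $N=2$, Chen and Li \cite{CL} treated $\al=0$, and Prajapat and Tarantello \cite{PT} showed that non-radial solutions exist exactly when $\al\in\{0,1,2,\dots\}$. For $N\ge3$, Esposito \cite{E1} proved that every solution with $\al=0$ is a standard bubble. He also proved \cite{E2} that every solution of \eqref{eq} has $(1+\al)^{N-1}$ times the mass of a standard bubble.

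Ciraolo, Esposito and Li \cite{CEL} proved radial symmetry for $-1<\al<0$ and asked whether the classification extends to $\al>0$. They found that, for $\al>0$, the radial solution is degenerate modulo scaling precisely at
\[
\al(k)=\sqrt{\frac{k(k+N-2)}{N-1}}-1,\qquad k\ge2 .
\]
Dai, Duan, Gui and Li \cite{DDGL} then constructed continua of non-radial solutions bifurcating at each $\al(k)$. Their work is our starting point. It leaves open whether the solutions are radial below $\al(2)$, and we know of no classification result for \eqref{eq} with $N\ge3$ and any $\al>0$.

We determine where symmetry ends in all sufficiently high dimensions. Let
\[
\al_*=\al_*(N):=2^{\frac1{N-1}}-1 .
\]

\begin{thm}\label{main}
There is $N_0$ such that, for every $N\ge N_0$ and every $0<\al\le\al_*$, each solution of \eqref{eq} equals $U_{\lambda,\al}$ for some $\lambda>0$.
\end{thm}

\begin{thm}\label{sharp}
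Let $N\ge N_0$. For every $\var>0$ there is $\al\in(\al_*,\al_*+\var]$ for which \eqref{eq} has a non-radial solution.
\end{thm}

\begin{rem}
We have $\al_*\sim(\ln2)/N$, while $\al(2)>\sqrt2-1$. So the linearized equation does not detect the threshold, and non-radial solutions are not confined to the exponents $\al(k)$. The endpoint also behaves differently from the planar case. For $N=2$ one has $\al_*=\al(2)=1$, and non-radial solutions exist at this value.
\end{rem}

\begin{rem}
The proof is by contradiction as $N\to\infty$, and we do not compute $N_0$. We expect both theorems to hold for every $N\ge3$, but our argument does not cover $3\le N<N_0$.
\end{rem}

\subsection{The main difficulties and comparison with known results}
The number $\al_*$ is the exponent at which the mass equals that of two bubbles. Thresholds of this kind go back to Aubin \cite{A}. The related rigidity theorems on spheres rest on the sphere covering inequality of Gui and Moradifam \cite{GM}, or on Green's representation for a linear operator \cite{GHL}. For the singular $Q$-curvature equation, Li, Li, Wei and Yang \cite{LLWY} obtained symmetry for small positive exponents by compactness.

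Neither the sphere covering inequality nor a Green's representation is available for $\Delta_N$. The weight has the wrong monotonicity for moving planes. The method of \cite{CEL} needs the metric $|x|^{2\al}\mathrm dx^2$ to have nonnegative Ricci curvature, which fails for $\al>0$. Finally, the solutions need not form a compact family a priori at $\al=\al_*$. One must therefore find the sign of the mass excess of a pair of bubbles, and this excess can be arbitrarily small.

\subsection{Key ingredients of the proof}
To each point we attach the centre $\bc$ of a bubble matching the solution to first order there. The proof has four parts.

First, we show that the curvature term in the Bochner identity of \cite{CEL}, although of the wrong sign, is bounded independently of $N$. In the natural normalization, $\bc$ then has energy $O(1/N)$. Second, the logarithmic Sobolev inequality forces $\bc$ to cluster near finitely many points. Third, a localized version of the isoperimetric argument of \cite{CL,E1} shows that two separated clusters together have strictly more than the mass of two bubbles. A Pohozaev identity places the only cluster at the origin. Fourth, a Poincar\'e inequality for a single cluster shows that the curvature term is negligible compared with itself, so it vanishes.

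The second and fourth parts were suggested by the stability theory of the Gaussian logarithmic Sobolev inequality, namely the role of Gaussian mixtures in \cite{ELS} and of a Poincar\'e inequality in \cite{FIL}. For Theorem \ref{sharp} we let $\al$ arise as a multiplier, as the temperature does in the microcanonical principle of \cite{CLMP}.

Section 2 contains the integral identities, Section 3 the clustering, and Section 4 the isoperimetric estimates. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6.

\medskip
\noindent{\bfseries Notations.} We put
\[
a=1+\al,\qquad m=a^{N-1},\qquad N'=\frac N{N-1},\qquad\gamma=NN'=N+N'.
\]
In Sections 2--5 we consider a sequence of solutions with $N\to\infty$ and $1<m\le2$, so that $N\al\le1$ for large $N$. All limits and symbols $o(\cdot)$ refer to this sequence, and we pass to subsequences freely. Positive constants $c,C$, and those in $O(\cdot)$, do not depend on $N$, $\al$ or $u$ unless stated otherwise. Subscripts, as in $C_K$, show additional dependence. Points $p$ and unit vectors $\xi$ may depend on $N$.

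\section{The equation on a cone and dimension-free integral estimates}

\subsection{The setting}
We use the following known facts, from \cite[Theorem 1.4]{E2}, \cite[Lemma 2.1 and Section 3.2]{CEL} and \cite{CM}. The solution is $C^1$, and $|\nabla u|^{N-2}\nabla u\in W^{1,2}_{loc}(\R^N)$. Its critical set has measure zero, and $u$ is smooth away from this set and the origin. As $|x|\to\infty$,
\begin{equation}\label{asy}
u+\gamma a\ln|x|\ \text{ is bounded},\qquad|x|\,\big|\nabla(u+\gamma a\ln|x|)\big|\to0 .
\end{equation}

Let $r=|x|^a/a$, $\theta=x/|x|$ and $y=r\theta$. As in \cite{CEL}, we work with the cone metric
\[
g=|x|^{2\al}\mathrm dx^2=\mathrm dr^2+a^2r^2g_{\Sm^{N-1}}.
\]
All derivatives refer to $g$, and all volumes and areas are divided by $|\Sm^{N-1}|$. Thus $\mathrm dV=m\dd y/|\Sm^{N-1}|$, and $B_t=\{r<t\}$ has volume $mt^N/N$.

We identify tangent vectors with elements of $\R^N$ through the orthonormal frame $|x|^{-\al}\partial_{x_i}$. We write $X^\top=X-(X\cdot\theta)\theta$. For a constant vector $\xi$ let $y_\xi=y\cdot\xi$. Then
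\begin{equation}\label{conn}
\nabla_X\theta=\frac{X^\top}r,\qquad\nabla_X\xi=\frac\al{ar}\big((\xi\cdot\theta)X-(\xi\cdot X)\theta\big),\qquad\nabla y_\xi=\xi-\frac\al a\xi^\top,
\end{equation}
and
\[
\Ric(X,X)=-\kappa\,\frac{|X^\top|^2}{r^2},\qquad\kappa=(N-2)(1-a^{-2})\le2\ln m<2 .
\]

Write $u=-\gamma\vp+(N-1)\ln\gamma$, $w=e^{N'\vp}$ and $J=|\nabla\vp|^{N-2}\nabla\vp$. The equation and the mass identity become
\[
\dv J=\rho:=e^{-\gamma\vp}=w^{-N},\qquad\mu:=\rho\dd V\ \text{ has total mass }m .
\]
The words ``mass'' and ``in measure'' always refer to $\mu$. The problem is invariant under the dilations $\vp\mapsto\vp(d\,\cdot)-(\ln d)/N'$. The sets $\Omega_L=\{\vp<L\}$ are bounded, and for a cutoff $\eta$ and a.e.\ $L$,
\begin{equation}\label{flux}
\int_{\{\vp=L\}}\eta|J|=\int_{\Omega_L}(\eta\rho+J\cdot\nabla\eta).
\end{equation}
In particular, $\int_{\{L<\vp<L+1\}}|\nabla\vp|^N\le2$ for every $L$.

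We define
\begin{gather*}
\cE=|\nabla\vp|^N+\frac\rho N,\qquad\nu=\cE\dd V,\qquad\tau=\frac{|\nabla\vp|^N}\cE,\qquad\zeta=\frac\rho\cE=N(1-\tau),\\
R=\cE^{-1/N}=w\zeta^{1/N},\qquad P=e^{N\vp}\cE=\frac1{w\zeta},\qquad Y=\frac J\cE,\qquad\bc=y-Y .
\end{gather*}
So $\mu=\zeta\nu$, $|Y|=\tau^{1/N'}R$ and $\nu(\{L<\vp<L+1\})\le3$. We define a trace-free endomorphism $E$ by
\[
\nabla_XJ+N(X\cdot\nabla\vp)J=\cE\,(X+EX).
\]
Up to a constant, $P$ is the $P$-function of \cite{CEL}. For a standard bubble, $E=0$, $P$ is constant and $\bc$ is the centre.

Let $n=\nabla\vp/|\nabla\vp|$, and let $\vartheta$ be the angle between $n$ and $\theta$. The deviation from radial symmetry is described by
\[
v=\frac Yr,\qquad v_r=v\cdot\theta,\qquad f=|v^\top|=|v|\sin\vartheta,\qquad h=|v|^2-v_r .
\]
Note that $f$, $|1-v_r|$ and $\sin\vartheta$ are at most $|v-\theta|=|\bc|/r$, and that
\begin{equation}\label{fh}
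f^2+h^2=|v|^2|v-\theta|^2 .
\end{equation}

The integrations by parts below produce no boundary terms. To see this, fix a solution. By \eqref{asy} and Schauder estimates, as $r\to\infty$ we have $v\to\theta$, $E\to0$, $\zeta\to0$ and $r^N\cE\to1$, while $P$ stays bounded. Near the vertex, the quantities $\cE^{\pm1}$, $P$ and $|v|$ are $O(|x|^{-2})$, and $|E|$ is at most $|x|^{-2}$ times an $L^2$ function. Hence, for large $N$, all the terms that are at most linear in $E$ are integrable there, and the vertex can be cut off.

\subsection{Pointwise identities}
The endomorphism $E$ is the product of $I+(N-2)n\otimes n$ and a symmetric endomorphism. Hence there are a number $\sigma$, a vector $\bk\perp n$ and a symmetric trace-free endomorphism $E_0$ of $n^\perp$ such that
\[
En=\sigma n+\bk,\qquad EX=(N-1)(\bk\cdot X)n+E_0X-\frac\sigma{N-1}X\quad(X\perp n).
\]
In particular $E^*n=\sigma n+(N-1)\bk$. Differentiating $\cE=|J|^{N'}+\rho/N$ gives
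\begin{equation}\label{grad}
\begin{gathered}
\nabla\ln P=N'E^*\nabla\vp,\qquad\nabla R=\tau^{1/N}\Big(n-\frac\sigma{N-1}n-\bk\Big),\\
\nabla_XY=X+\Gamma X,\qquad\text{where }\ \Gamma X:=EX-N'\tau(n\cdot EX)n .
\end{gathered}
\end{equation}
Put $b=1-N'\tau=(\zeta-1)/(N-1)$. Then $\Gamma n=b\sigma n+\bk$ and $\tr\Gamma=(b-1)\sigma$. We also have
\begin{align*}
Q&:=\tr E^2=N'\sigma^2+2(N-1)|\bk|^2+|E_0|^2,\\
q&:=\tr(E\Gamma)=\frac\zeta{N-1}\sigma^2+(N-2+\zeta)|\bk|^2+|E_0|^2\le Q,\\
|\Gamma|^2&=\Big(b^2+\frac1{N-1}\Big)\sigma^2+\big(1+(\zeta-1)^2\big)|\bk|^2+|E_0|^2,
\end{align*}
with Hilbert--Schmidt norms. Since $0<\zeta\le N$,
\begin{equation}\label{Gam}
\zeta|\Gamma|^2\le CN^2q,\qquad|\Gamma|^2\le C(1+\zeta)Q,\qquad|\Gamma n|^2\le C\frac{1+\zeta}NQ .
\end{equation}
From \eqref{grad} we get $r\nabla_Xv=X+\Gamma X-(X\cdot\theta)v$, and therefore
\begin{equation}\label{Yv}
Y\cdot\nabla v_r=2f^2-h+\theta\cdot\Gamma v,\qquad Y\cdot\nabla f^2=2f^2(1-2v_r)+2v^\top\cdot\Gamma v .
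\end{equation}

The Ricci identity reads $\nabla_i\nabla_jJ^i=\nabla_j\rho+\Ric_{ij}J^i$. Moreover $\nabla_i(J^i\nabla_j\vp)=\rho\nabla_j\vp+\frac1N\nabla_j|\nabla\vp|^N$. Both hold weakly, since $J\in W^{1,2}_{loc}$. Together they give $\nabla_i(\cE E^i_j)=\Ric_{ij}J^i$. Thus, for every field $X\in W^{1,2}_{loc}$,
\begin{equation}\label{boch}
\dv(\cE EX)=\cE\big[\Ric(Y,X)+\tr(E\nabla X)\big].
\end{equation}
The case $X=Y$ is a form of the Bochner identity in \cite[Section 3]{CEL}.

The next two identities are where $\al\neq0$ is essential.

\begin{lem}\label{force}
We have
\begin{equation}\label{F}
\int\theta\,r^{-1/a}\dd\mu=0,\qquad\Big|\int v^\top r^{-1/a}\dd\nu\Big|\le\int|\bk|\,r^{-1/a}\dd\nu .
\end{equation}
\end{lem}

\begin{proof}
In the Euclidean variable $x$, the tensor
\[
|\nabla u|^{N-2}\nabla u\otimes\nabla u+\big(|x|^{N\al}e^u-\tfrac1N|\nabla u|^N\big)I
\]
decays like $|x|^{-N}$ and has divergence $N\al|x|^{N\al-2}e^ux$. This gives the first identity.

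Next use \eqref{boch} with $X=r^{\al/a}\xi$, $|\xi|=1$. By \eqref{conn},
\[
\kappa\int v^\top\cdot\xi\ r^{-1/a}\dd\nu=\frac\al a\int(\theta\cdot E\xi-\xi\cdot E\theta)\,r^{-1/a}\dd\nu .
\]
The operator norm of $E-E^*$ is $(N-2)|\bk|$, and $\kappa\ge(N-2)\al/a>0$.
\end{proof}

\subsection{Integral estimates}
Set
\[
\cK=\int f^2\dd\nu,\qquad\cB=\int q\dd\nu,\qquad\cC=\int|v-\theta|^2\dd\mu,\qquad\cS=\int\sin^2\vartheta\dd\mu\le2 .
\]
The measure $\nu$ is infinite. Nevertheless, the curvature term $\cK$ is controlled by an integral with respect to $\mu$.

\begin{prop}\label{est}
We have $\cK+\cB+\cC\le C\cS$. For every bounded interval $I$,
\begin{equation}\label{win}
\int_{\{\ln P\in I\}}Q\dd\nu\le C(1+|I|)\cS .
\end{equation}
Moreover,
\begin{equation}\label{wb}
\int QP\dd\nu=\kappa\int f^2P\dd\nu<\infty .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{grad}, $\nabla\ln P\cdot EY=Q-q$. So \eqref{boch} gives, for a function $\Psi$ of $\ln P$,
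\begin{equation}\label{b2}
\dv(\Psi\cE EY)=\cE\big[\Psi\,(q-\kappa f^2)+\Psi'\,(Q-q)\big].
\end{equation}
Using \eqref{grad}, \eqref{Yv} and $|v||\bk\cdot\theta|\le f|\bk|$, we also find
\begin{align}
\dv(v_rJ)&=\cE\big[\zeta v_r+2f^2-h+b\sigma v_r+O(f|\bk|)\big],\label{d1}\\
\dv(\cE r|v|^2\theta)&=\cE\big[\zeta v_r+(N-2)h+(1+b)\sigma v_r+O(Nf|\bk|)\big],\label{d2}\\
\dv(\rho Y^\top)&=\rho\big[(N-1)(1-v_r)-\sigma-\gamma\tau\sin^2\vartheta+O(|\Gamma|\sin\vartheta)\big].\label{d3}
\end{align}
In \eqref{d2} the exact term containing $E$ is $(1+b)\,v\cdot E\theta$. In \eqref{d3} it is $\tr\Gamma-\theta\cdot\Gamma\theta$, and we used $\tr\Gamma-n\cdot\Gamma n=-\sigma$.

The field $W=r(|v|^2\theta-v_rv)$ is orthogonal to $n$ and has length $|Y|f$. Hence $W\cdot\nabla\vp=0$ and $W\cdot\nabla\ln P=O(Nf|\bk|)$. Subtracting \eqref{d1} from \eqref{d2}, we obtain, for each of the weights $\varpi=\cE$, $\rho$ and $P\cE$,
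\begin{equation}\label{d4}
\dv(\varpi W)=\varpi\big[(N-1)h-2f^2+\sigma v_r+O(Nf|\bk|)\big].
\end{equation}

We now integrate. The estimates are first made on $B_t$, where all terms are finite, and then we let $t\to\infty$. Taking $\Psi=1$ in \eqref{b2} gives $\cB=\kappa\cK\le2\cK$. The formula for $q$ and \eqref{Gam} give
\[
\int|\bk|^2\dd\nu\le\frac{C\cB}N,\quad\int|\bk|^2\dd\mu\le\cB,\quad\int\sigma^2\dd\mu\le N\cB,\quad\int|\Gamma|^2\dd\mu\le CN^2\cB .
\]
Add \eqref{d3} to \eqref{d4} with $\varpi=\rho$. Since $h+1-v_r=|v-\theta|^2$, we get $(N-3)\cC\le\gamma\cS+CN\sqrt{\cB\cC}$. Thus $\cC\le C(\cS+\cB)$.

By \eqref{d1} and \eqref{d2}, the field $v_rJ+\frac1{N-2}\cE r|v|^2\theta-\frac{N-1}{N-2}J$ has divergence
\[
\cE\big[2f^2+O(f|\bk|)\big]-\frac\rho{N-2}\big[(N-1)(1-v_r)-\sigma+\sigma(1-v_r)\big],
\]
and it has no flux at infinity. Integrating and using \eqref{d3}, we obtain
\[
2\cK\le C\sqrt{\cK\cB/N}+C\cS+C\sqrt{\cS\cB}+C\sqrt{\cB\cC/N}.
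\]
For large $N$ this yields $\cK\le C\cS$, and the first assertion follows.

For \eqref{win}, take in \eqref{b2} the function with $\Psi(-\infty)=0$ and $\Psi'=\mathbf 1_I$. For \eqref{wb}, take $\Psi=P$.
\end{proof}

For $K\ge1$ we call
\[
\cQ_K=\{|\vp|\le K,\ |\ln\zeta|\le K\}
\]
a \emph{box}. On a box, $\mu$ and $\nu$ are comparable, $P$ and $R$ are bounded above and below, and $|Y|/w\to1$ uniformly. By \eqref{win}, $\int_{\cQ_K}Q\dd\nu\le C_K\cS$.

\begin{lem}\label{iso}
Let $T,K\ge1$, and let $\xi$ be a unit vector.

\noindent{\rm(i)} $\mu(\{|\vp|\le T,\ |\ln\zeta|>K\})\le C_Te^{-K/2}$.

\noindent{\rm(ii)} Uniformly in $L\in\R$,
\[
\int_{\{|\vp-L|\le K,\ |\ln R|\le K\}}\tau\,(n\cdot\xi)^2\dd\nu\le C_KN^{-1/2}.
\]

\noindent{\rm(iii)} $y_\xi-\bc\cdot\xi\to0$ in measure on $\{|\vp|\le T\}$.
\end{lem}

\begin{proof}
(i) The part where $\zeta<e^{-K}$ has mass at most $C_Te^{-K}$, because $\mu=\zeta\nu$. For the other part, test $\dv J=\rho$ with a cutoff in $\vp$ times a function of $\ln\zeta$ that increases from $0$ to $1$ on $[K-1,K]$. We have $Y\cdot\nabla\vp=\tau$ and $Y\cdot\nabla\ln\zeta=-N'\tau(1+\sigma)$. Also $\nu(\{\zeta>e^{K-1}\})\le2e^{1-K}$. Where the second factor varies, $\ln P$ lies in an interval of length $C_T$. The claim follows from \eqref{win} and the Cauchy--Schwarz inequality.

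(ii) By \eqref{conn} and the definition of $E$,
\[
\dv\big((J\cdot\xi)\xi\big)=\cE\big[1+\xi\cdot E\xi-N\tau(n\cdot\xi)^2+O(|v|)\big].
\]
Test this with a cutoff $\chi$ in $\vp$ and $\ln R$, supported where $|\vp-L|,|\ln R|\le K+1$. This set has $\nu$-measure at most $C_K$. On it, $\ln P=N(\vp-\ln R)$ lies in an interval of length $C_KN$, so $\int|\sigma|\dd\nu\le C_K\sqrt N$ there. Furthermore,
\[
|\xi\cdot E\xi|\le|\sigma|+C\sqrt{Nq},\qquad|Y||\nabla\chi|\le C(1+|\sigma|/N+|\bk|).
\]
Finally, $|v|\le2$ where $r\ge R/2$. The remaining part of $\int\chi|v|\dd\nu$ is at most
\[
m\int_0^{e^{K+1}}\min\{2^{1-N},(e^{K+1}r)^{N-1}\}\frac{\mathrm dr}r=o(1).
\]
Hence $N\int\chi\tau(n\cdot\xi)^2\dd\nu\le C_K\sqrt N$.

(iii) This follows from (i) and (ii), since $y_\xi-\bc\cdot\xi=|Y|\,n\cdot\xi$.
\end{proof}

\section{A logarithmic Sobolev inequality and the clustering of the centres}

For a function $F$ we put
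\[
\|\nabla F\|^2=(Y\cdot\nabla F)^2+\frac{R^2}N|\nabla F|^2,\qquad\cD(F)=\int\big[F^2(1+\zeta+Q)+\|\nabla F\|^2\big]\dd\nu .
\]
For maps into $\R^N$ we sum $\|\nabla\cdot\|^2$ over the components. By \eqref{grad},
\begin{equation}\label{cut}
\|\nabla\vp\|^2\le2,\qquad\|\nabla\ln P\|^2\le CQ,\qquad\|\nabla\ln\zeta\|^2\le C(1+Q).
\end{equation}
We have $\nabla_X\bc=-\Gamma X$. By \eqref{conn}, the componentwise derivative differs from this by at most $\al|\bc||X|/r$. So \eqref{Gam} gives
\begin{equation}\label{gc}
\|\nabla\bc\|^2\le\frac{C_K}N\big(Q+|v-\theta|^2\big)\qquad\text{on }\cQ_K .
\end{equation}
The factor $1/N$ is the main reason for working in high dimensions.

\begin{prop}\label{lsi}
Let $F\not\equiv0$ be continuous and in $W^{1,2}_{loc}$ away from the vertex. Assume that $F$ has bounded support, that $rF$ is bounded and that $\cD(F)<\infty$. Then
\begin{equation}\label{l1}
\int F^2\ln\frac{mF^2}\Xi\dd\nu\le C\int\Big[F^2\big(\zeta+\sqrt Q+Q+\sin^2\vartheta\big)+\frac{R^2}N|\nabla F|^2\Big]\dd\nu,
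\end{equation}
where
\[
\Xi=\frac12\int|\dv(F^2J)|\dd V+\frac C{\sqrt N}\int F^2(\zeta+\sqrt Q)\dd\nu .
\]
Consequently,
\begin{equation}\label{l2}
\ln\frac1{\nu(\{F\ne0\})}\int F^2\dd\nu\le\int F^2\ln\frac{F^2}{\int F^2\dd\nu}\dd\nu\le C\,\cD(F).
\end{equation}
\end{prop}

\begin{proof}
By a cutoff, we may assume that $F$ vanishes near the vertex. Let $\varrho$ be a density on $\R^N$ with integral $m_\varrho$, and let $\nabla_0$ be the Euclidean gradient in $y$. The logarithmic Sobolev inequality \cite{G} states that, for every $T>0$,
\[
\int\varrho\ln\frac\varrho{m_\varrho}\dd y+m_\varrho\Big(N+\frac N2\ln(2\pi T^2)\Big)\le\frac{T^2}2\int\varrho\,|\nabla_0\ln\varrho|^2\dd y .
\]
We apply it to $\varrho=F^2(2\pi T^2)^{-N/2}e^{-R^2/(2T^2)}$. Let
\[
X=T\nabla\ln\varrho+\frac YT=2T\frac{\nabla F}F+\frac{Y-R\nabla R}T .
\]
Since $|\nabla_0\psi|^2=|\nabla\psi|^2+(a^2-1)|(\nabla\psi)^\top|^2$ and $a^2-1\le C/N$,
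\[
\frac{T^2}2|\nabla_0\ln\varrho|^2\le C|X|^2+\frac{CR^2}{NT^2}\sin^2\vartheta-Y\cdot\nabla\ln\varrho-\frac{|Y|^2}{2T^2}.
\]
We integrate the third term by parts, using $\dv Y=N-N'\tau\sigma$. By \eqref{grad},
\[
R^2-|Y|^2\le\frac{2\zeta R^2}N,\qquad|Y-R\nabla R|^2\le\frac{CR^2}N(\zeta+Q).
\]
We arrive at
\begin{equation}\label{l3}
\int\varrho\ln\frac{F^2}{m_\varrho}\dd y\le C\int\varrho\Big[\frac{R^2}{NT^2}(\zeta+Q+\sin^2\vartheta)+\sqrt Q+T^2\frac{|\nabla F|^2}{F^2}\Big]\dd y .
\end{equation}

We have $m\varrho\dd y=F^2\,\mathsf K(\ln R-\ln T)\dd\nu$, where $\mathsf K$ is the probability density of the logarithm of the length of a standard Gaussian vector in $\R^N$. It satisfies
\[
\int e^{2s}\mathsf K(s)\dd s=N,\qquad\int e^{-2s}\mathsf K(s)\dd s=\frac1{N-2},\qquad\sup\mathsf K\le C\sqrt N .
\]
Let $\Psi(s)=\int_s^\infty\mathsf K\in[0,1]$. By \eqref{grad}, $1-Y\cdot\nabla\ln R=\frac\zeta N+\frac{\tau\sigma}{N-1}$. Since $\dv(F^2J)$ has integral zero,
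\[
m\,m_\varrho\le\int\Psi(\ln R-\ln T)\dv(F^2J)\dd V+\frac C{\sqrt N}\int F^2(\zeta+|\sigma|)\dd\nu\le\Xi .
\]
Insert this in \eqref{l3} and integrate with respect to $m\dd T/T$. This gives \eqref{l1}.

The first inequality in \eqref{l2} is Jensen's inequality. The second follows from \eqref{l1}, from $\Xi\le C\cD(F)$, and from $I\ln(\Xi/I)\le\Xi$ with $I=\int F^2\dd\nu$.
\end{proof}

We apply this inequality to a Gaussian partition of unity in the space of centres.

\begin{prop}\label{clus}
For all $T,\var>0$ there is an integer $k$ with the following property. For large $N$ there are points $p_1,\dots,p_k\in\R^N$ such that
\[
\mu\Big(\Big\{|\vp|\le T,\ \min_i|\bc-p_i|>2N^{-1/4}\Big\}\Big)\le\var .
\]
\end{prop}

\begin{proof}
By Lemma \ref{iso}(i), it suffices to treat a box $\cQ_K$. Let $\chi$ be a cutoff in $\vp$ and $\ln\zeta$, equal to $1$ on $\cQ_K$ and supported in $\cQ_{K+1}$. Let $\pi$ be the image of $\chi^2\nu$ under $\bc$. Its total mass is at most $C_K$. Let $g_p$ be the Gaussian density on $\R^N$ with mean $p$ and covariance $I/N$, and let $\bar g=\int g_p\dd\pi(p)$.

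For $z\in\R^N$ put $F_z=\chi\sqrt{g_{\bc}(z)}$. By \eqref{cut}, \eqref{gc} and Proposition \ref{est},
\[
\int\cD(F_z)\dd z\le C_K\int_{\cQ_{K+1}}\big(1+Q+N\|\nabla\bc\|^2\big)\dd\nu\le C_K .
\]
Integrating \eqref{l2} in $z$, and using $\chi^2\ln\chi^2\ge-1$, we get
\[
\iint g_p\ln\frac{g_p}{\bar g}\dd z\dd\pi(p)\le C_K .
\]

We bound the left side from below as in \cite{KT}. With $H=\int\sqrt{g_p}\dd\pi(p)$, write
\[
\ln\frac{g_p}{\bar g}=\ln\frac{\sqrt{g_p}}H+\ln\frac{\sqrt{g_p}\,H}{\bar g}.
\]
The second term contributes a nonnegative amount, because $\ln s\ge1-1/s$. To the first we apply Jensen's inequality in $z$. This gives
\[
\int\ln\frac1{A(p)}\dd\pi(p)\le C_K,\qquad A(p):=\int\sqrt{g_p}\,H\dd z=\int e^{-N|p-p'|^2/8}\dd\pi(p').
\]
Since $A\le C_K$, for every $\var'>0$ there is $\delta>0$ such that $A\ge2\delta$ outside a set of $\pi$-measure $\var'$. If $A(p)\ge2\delta$ and $N$ is large, the ball of radius $N^{-1/4}$ about $p$ has $\pi$-measure at least $\delta$. A maximal disjoint family of such balls has at most $C_K/\delta$ members, and the doubled balls cover $\{A\ge2\delta\}$.
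\end{proof}

\section{Isoperimetric estimates and the location of the mass}

\subsection{Inequalities for the sublevel sets}
We need the Euclidean isoperimetric constant on the cone, with a gain for sets near the vertex. The symmetrization used below is classical. See \cite{MR} for related results on cones.

\begin{lem}\label{isop}
Let $\Omega$ be a bounded set of finite perimeter and positive volume. Put
\[
\cR=(NV(\Omega))^{1/N},\qquad\beta=\min\Big\{1,\frac1{V(\Omega)}\int_\Omega\frac\cR r\dd V\Big\},\qquad G=\Big(\beta^2\ln m-\frac CN\Big)_+ .
\]
Then $\Per(\Omega)\ge(1+G/N)\cR^{N-1}$.
\end{lem}

\begin{proof}
We first show that $\Per(\Omega)\ge\cR^{N-1}$. By approximation, assume that $\Omega$ is a polyhedron in $y$. Let $r^{N-1}A(r)$ be the area of $\Omega\cap\partial B_r$, so that $0\le A\le m$.

Let $I$ be the isoperimetric profile of the unit sphere, whose area is normalized to $1$. Put $I_\lambda(s)=\lambda^{\frac{N-2}{N-1}}I(s/\lambda)$ for $s\le\lambda$. This is increasing in $\lambda$, because $\sin^{N-1}t\big/\int_0^t\sin^{N-2}$ is decreasing in $t$. The coarea formula and the spherical isoperimetric inequality give
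\[
\Per(\Omega)\ge\int_0^\infty r^{N-2}\sqrt{r^2A'^2+I_m(A)^2}\dd r .
\]
For $A\le1$ we have $I_m(A)\ge I(A)$. For $A>1$, since $m-1\le1$,
\[
I_m(A)=I_m(m-A)\ge I_{m-1}(m-A)\ge(m-1)\,I\Big(\frac{A-1}{m-1}\Big).
\]
Consider the two subsets of Euclidean space whose spherical slices are coaxial caps of relative areas $\min\{A,1\}$ and $(A-1)_+/(m-1)$. Let $\cR_1$ and $\cR_2$ be their volume radii. Then $\cR^N=\cR_1^N+(m-1)\cR_2^N$ and $\cR_2\le\cR_1\le\cR$. The Euclidean isoperimetric inequality gives
\[
\Per(\Omega)\ge\cR_1^{N-1}+(m-1)\cR_2^{N-1}\ge\cR^{N-1}.
\]

Next, apply the Euclidean inequality to $\Omega$ itself, in the variable $y$. Let $\mathsf n_r$ be the radial component of the outer unit normal for $g$. By concavity,
\[
m^{1/N}\cR^{N-1}\le\int_{\partial\Omega}\sqrt{a^2-(a^2-1)\mathsf n_r^2}\le\Big(a^2\Per(\Omega)^2-(a^2-1)\Big(\int_{\partial\Omega}\mathsf n_r\Big)^2\Big)^{1/2}.
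\]
Since $\int_{\partial\Omega}\mathsf n_r=(N-1)\int_\Omega r^{-1}$, we obtain
\[
\frac{\Per(\Omega)^2}{\cR^{2N-2}}\ge a^{-2/N}+(1-a^{-2})\frac{\beta^2}{N'^2}\ge1+\frac{2\beta^2\ln m}N-\frac C{N^2}.\qedhere
\]
\end{proof}

Let $U$ be an open set with Lipschitz boundary and unit normal $\mathsf n$. We denote by $V_U(L)$, $M_U(L)$, $\cR_U(L)$ and $G_U(L)$ the volume, mass, volume radius and gain $G$ of $U\cap\Omega_L$. We also set
\begin{gather*}
Z_U=(N-1)e^{-\gamma L}V_U,\qquad\Phi_U=\int_{U\cap\{\vp=L\}}|J|,\\
\omega_U=\gamma e^{-\gamma L}\cR_U\operatorname{Area}(\partial U\cap\Omega_L),\qquad\ell_U=\int_{\partial U\cap\Omega_L}|J\cdot\mathsf n| .
\end{gather*}
The wall $\partial U$ causes two errors, one from its area and one from the flux through it:
\[
\cW_U(L)=\int_{-\infty}^L\omega_U,\qquad\cL_U(L)=\int_{-\infty}^L\ln\Big(1+\frac{\ell_U}{M_U}\Big)\dd M_U\le C\,\ell_U(L)^{0.95}.
\]
The last bound uses $\ln(1+s)\le Cs^{0.95}$. We omit the subscript when $U$ is the whole cone.

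Since the critical set is null, $V_U$ is absolutely continuous, and
\begin{equation}\label{ZM}
\begin{gathered}
Z_U'=(N-1)M_U'-\gamma Z_U,\\
N'^2\int_{-\infty}^LZ_U=M_U-\frac{Z_U}{N-1}=\int_{U\cap\Omega_L}\big(1-e^{-\gamma(L-\vp)}\big)\dd\mu .
\end{gathered}
\end{equation}
So $Z_U$ is a slightly smoothed version of $M_U'$.

\begin{lem}\label{lev}
{\rm(i)} For every $L$,
\begin{equation}\label{L1}
Z_U+(N-1)(M_U^{N'}-M_U)\ge\int_{-\infty}^LG_UZ_U-\cW_U-2\cL_U .
\end{equation}
In particular, if $M_U(L)\ge c_0>0$, then
\begin{equation}\label{L1b}
M_U(L)\ge1+\frac12\int_{-\infty}^LG_UZ_U-C_{c_0}\big(Z+\cW_U+\cL_U\big)(L).
\end{equation}

\noindent{\rm(ii)} Fix $\lambda\ge1$. Let $\eta$ be a smooth cutoff vanishing outside $U$, and let $Z_\eta=(N-1)e^{-\gamma L}\int_{\Omega_L}\eta$. For large $N$, at a.e.\ level where $\Phi_U\le e^{-1-\lambda}$,
\begin{equation}\label{L2}
Z_\eta'\ge\lambda Z_\eta-3\|\nabla\eta\|_{L^\infty}\cR_UZ_U .
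\end{equation}

\noindent{\rm(iii)} On the whole cone,
\begin{equation}\label{L3}
\begin{gathered}
Z'\ge-\tfrac74Z,\qquad\int_\R Z\le2,\qquad Z\le4,\\
(\ln\cR)'\ge0.99,\qquad\cR=(N'Z)^{1/N}e^{N'L}\le2e^{N'L},\qquad\int_{\Omega_L}|J|\le C\cR(L).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
By H\"older's inequality, the area of $U\cap\{\vp=L\}$ is at most $\Phi_U^{1/N}(V_U')^{1/N'}$. By Lemma \ref{isop}, it is at least $(1+G_U/N)\cR_U^{N-1}-\operatorname{Area}(\partial U\cap\Omega_L)$. Raise this to the power $N'$, and use the tangent line of $s\mapsto s_+^{N'}$ at $\cR_U^{N-1}$. The result is
\begin{equation}\label{L0}
N\Phi_U^{\frac1{N-1}}M_U'\ge(\gamma+G_U)Z_U-\omega_U .
\end{equation}

(i) The derivative of the left side of \eqref{L1} is $NM_U^{1/(N-1)}M_U'-\gamma Z_U$. Since $\Phi_U\le\min\{2,M_U+\ell_U\}$,
\[
N\Big(\Phi_U^{\frac1{N-1}}-M_U^{\frac1{N-1}}\Big)\le2\ln\Big(1+\frac{\ell_U}{M_U}\Big).
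\]
This proves \eqref{L1}. For $c_0\le M\le2$, the quotient $(N-1)(M^{N'}-M)/(M-1)$ lies between a positive constant and $2$. This gives \eqref{L1b}.

(ii) If $\Phi_U\le\phi$ for a fixed $\phi>0$, then \eqref{L0} and \eqref{ZM} give, for large $N$,
\begin{equation}\label{L4}
Z_U'\ge N'\Big(\ln\frac1\phi-1\Big)Z_U-2\omega_U .
\end{equation}
Apply this to the sets $\{\eta>t\}$ and integrate in $t\in(0,1)$.

(iii) The first inequality is \eqref{L4} with $\phi=2$, since $1+\ln2<7/4$. The second follows from \eqref{ZM}, and the two together give $Z\le4$. By \eqref{L0}, $(\ln\cR)'\ge2^{-1/(N-1)}$. Finally, for any set $A$,
\begin{equation}\label{hold}
\int_A|J|\le\Big(\int_A|\nabla\vp|^N\Big)^{1/N'}V(A)^{1/N}.
\end{equation}
Summing this over the shells $\{L-j-1<\vp<L-j\}$, $j\ge0$, gives the last estimate.
\end{proof}

The next lemma says that almost no flux crosses a typical hyperplane.

\begin{lem}\label{leak}
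If $L=L_N$ satisfies $\cR(L)\le K$, then $\int_{\Omega_L}|J\cdot\nabla y_\xi|\to0$ for every unit vector $\xi$.
\end{lem}

\begin{proof}
The $j$-th shell contributes at most $2Ke^{-0.99j}$, so it suffices to treat a single shell. By \eqref{conn} we may replace $\nabla y_\xi$ by $\xi$. The part where $R<\var$ contributes at most $3\var$, since $|J|\le R\cE$. The part where $R>2K$ contributes at most $(2K)^{1-N}K^N$, since $|J|\le R^{1-N}$. On the rest, $|J\cdot\xi|\le2K\sqrt\tau\,|n\cdot\xi|\,\cE$, and Lemma \ref{iso}(ii) applies.
\end{proof}

\subsection{The mass cannot split}
The following proposition is the point at which the exact value $2$ in the bound $m\le2$ is needed.

\begin{prop}\label{split}
Let $K\ge1$ and $t_1<t_2$ be fixed, and let $\xi$ be a unit vector. Then
\[
\min\big\{\mu(B_K\cap\{y_\xi<t_1\}),\ \mu(B_K\cap\{y_\xi>t_2\})\big\}\to0 .
\]
\end{prop}

\begin{proof}
Suppose that both masses are at least $2c_0>0$. In this proof, constants may depend on $c_0$, $K$, $t_1$ and $t_2$. They do not depend on the parameter $T$ unless this is indicated.

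For $t\in(t_1,t_2)$ let $U_\pm=\{\pm(y_\xi-t)>0\}$, and write $M_\pm$, $Z_\pm$, and so on. For an interval $I$ let $S_I=\{y_\xi\in I\}$. The coarea formula gives
\begin{equation}\label{avg}
\int_I\cW_\pm(L)\dd t\le2\int_{-\infty}^L\cR Z_{S_I},\qquad\int_I\ell_\pm(L)\dd t\le\int_{S_I\cap\Omega_L}|J\cdot\nabla y_\xi| .
\end{equation}
We shall also use the following fact. If $m\ge3/2$, then for fixed $\var,K'>0$ and large $N$,
\begin{equation}\label{gain}
Z_{B_{K'}}\ge\var Z\ \text{ and }\ \cR\ge\var\quad\Longrightarrow\quad G_+Z_++G_-Z_-\ge c_{\var,K'}Z .
\end{equation}
Indeed, for one of the signs $Z_{U_\pm\cap B_{K'}}\ge\var Z/2$. For this sign $\cR_\pm\ge\var/2$, so the number $\beta$ of Lemma \ref{isop} is bounded below.

\medskip
\noindent\emph{Case A: $\mu(B_K\cap\{|\vp|<T_1\})\ge c$ for some fixed $T_1$.}

Fix a large $T$. Consider the image of $w\mu|_{\Omega_T}$ under $y_\xi$. The part coming from $\{\vp<-T'\}$ has total mass at most $2e^{-T'}$. So, by Proposition \ref{clus} and Lemma \ref{iso}(iii), any vague limit of this measure on $\R$ is purely atomic. Its derivative therefore vanishes almost everywhere. Hence, for every $\var>0$, there is a fixed interval $I\subset(t_1,t_2)$ such that, for large $N$,
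\[
\int_{-\infty}^T\cR Z_{S_I}\le C\int_{S_I\cap\Omega_T}w\dd\mu\le\var|I| .
\]
By \eqref{avg} and Lemma \ref{leak}, we can choose $t=t_N$ with $\cW_\pm(T)+\cL_\pm(T)\to0$.

Choose $L\in[T/2,T]$ with $Z(L)\le4/T$. Since $\mu(B_K\setminus\Omega_L)\le mK^Ne^{-\gamma L}\to0$, we have $M_\pm(L)\ge c_0$. Adding the two inequalities \eqref{L1b} gives
\[
m\ge2+\frac12\int_{-\infty}^{T/2}(G_+Z_++G_-Z_-)-\frac CT-o(1).
\]
In particular $m\ge3/2$. By the assumption of this case and \eqref{ZM}, $\int_{-T_1}^{T_1+1}Z_{B_K}\ge c$. Since $Z\le4$, we have $Z_{B_K}\ge c$ on a subset of $[-T_1,T_1+1]$ of measure at least $c$. There \eqref{gain} applies. Thus $m\ge2+c-C/T-o(1)$, which is impossible for large $T$.

\medskip
\noindent\emph{Case B: $\mu(B_K\setminus\Omega_{-T})\to0$ for every $T$.} After passing to a subsequence, this is the only remaining case.

\smallskip
\noindent\emph{Step 1. Each side has mass $1+o(1)$.}
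Let $t_0=(t_2-t_1)/3$, and put
\[
\phi_+=\min\{y_\xi-t_2,K-r\},\qquad\phi_-=\min\{t_1-y_\xi,K-r\}.
\]
Average over the sets $U=\{\phi_\pm>-s\}$, $0<s<t_0$, as in \eqref{avg}. By \eqref{L3}, for each sign one of them satisfies $\cW_U(-T)+\ell_U(-T)\le Ce^{-T}$. Apply \eqref{L1b} at a level in $[-2T,-T]$ where $Z\le2/T$. This gives
\[
\mu(\{\phi_\pm>-t_0\}\cap\Omega_{-T})\ge1-C/T-o(1).
\]
The two sets are disjoint, $m\le2$, and $T$ is arbitrary. Let $I_0$ be the middle third of $(t_1,t_2)$. It follows that $m\to2$, and that the masses of $S_{I_0}$, of $\{r>K+t_0\}$ and of each set $\{\vp>-T\}$ tend to zero.

Define $L_0$ by $\cR(L_0)=1$, and put $\delta=Z(L_0)$. By \eqref{L3} and \eqref{ZM}, $L_0\ge-1$ and $\delta\to0$. Also $M_\pm(L_0)\to1$, uniformly for $t\in I_0$. The rest of the proof compares all errors with $\delta$. For $s\ge0$, \eqref{L3} and \eqref{ZM} give
\begin{equation}\label{neck}
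\cR(L_0-s)\le e^{-0.99s},\qquad Z(L_0-s)\le\delta e^{7s/4},\qquad M(L_0)-M(L_0-s)\le\delta e^{7s/4}.
\end{equation}

Fix intervals $I_0\Supset I_1\Supset\dots\Supset I_4$, and write $S_j=S_{I_j}$. A bar will denote the average over $t\in I_4$. By \eqref{flux} and Lemma \ref{leak},
\begin{equation}\label{sf}
\Phi_{S_1}\to0\quad\text{uniformly on any set of levels on which $\cR$ is bounded.}
\end{equation}

\smallskip
\noindent\emph{Step 2. The mass in the slab.}
By \eqref{sf} we may use \eqref{L2} with $\lambda=1$, $U=S_1$ and $\eta=1$ on $S_2$. Multiply it by the increasing function $\varpi=e^{0.99(L-L_0)}$ and integrate. By \eqref{neck},
\[
\int_{-\infty}^{L_0}\varpi Z_{S_2}\le\delta+C\int_{-\infty}^{L_0}\varpi^2Z\le C\delta .
\]
Repeating this with $U=S_2$, with $\eta=1$ on $S_3$ and without the weight, we get
\begin{equation}\label{slab}
\int_{-\infty}^{L_0}Z_{S_3}\le\delta+C\int_{-\infty}^{L_0}\varpi Z_{S_2}\le C\delta .
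\end{equation}
Hence $\overline{\cW}_\pm(L_0)\le C\delta$ and $M_{S_3}(L_0)\le C\delta$.

\smallskip
\noindent\emph{Step 3. The flux through the wall.}
Define $s_*$ by $\delta e^{7s_*/4}=1/4$. By \eqref{neck}, $M_\pm\ge1/2$ for $L\ge L_0-s_*$.

Let $0\le s\le s_*$, so that $\delta\le e^{-s}$. By \eqref{flux}, \eqref{L3} and Step 2, $\Phi_{S_4}\le Ce^{-0.99s}$ for $L\le L_0-s$. Summing \eqref{hold} over the shells inside $S_4$, we find
\[
\bar\ell_\pm(L_0-s)\le Ce^{-0.99s/N'}e^{-0.99s}\le Ce^{-1.9s}.
\]
Therefore
\[
\overline{\cL}_\pm(L_0)\le C\big(e^{-1.9s_*}\big)^{0.95}+C\delta\sum_{0\le j\le s_*}e^{7j/4}\,\bar\ell_\pm(L_0-j).
\]
The first term is $o(\delta)$, since $1.9\cdot0.95>7/4$. Each term of the sum tends to zero by Lemma \ref{leak}, and is at most $Ce^{-0.15j}$. So $\overline{\cL}_\pm(L_0)=o(\delta)$.

\smallskip
\noindent\emph{Step 4. The errors are $o(\delta)$.}
By Steps 2 and 3 and \eqref{L1b}, $M(L_0)\ge2-C\delta$. So $\mu(\{\vp>L_0\})\le C\delta$. From \eqref{ZM} and \eqref{L3} we deduce that, for $s\ge0$,
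\begin{equation}\label{out}
\int_{L_0}^\infty Z\le C\delta,\qquad Z(L_0+s)\le C\delta,\qquad\cR(L_0+s)\le2e^{N's}.
\end{equation}
Fix $T\ge2$. By \eqref{sf} we may use \eqref{L2} up to the level $L_0+T$ with any fixed $\lambda$, taking $U=S_3$ and $\eta=1$ on $S_4$. With \eqref{slab} and \eqref{out} this gives $\lambda\int_{-\infty}^{L_0+T}Z_{S_4}\le C_T\delta$. Hence $\overline{\cW}_\pm(L_0+T)=o(\delta)$. By Step 3 and Lemma \ref{leak},
\[
\overline{\cL}_\pm(L_0+T)\le o(\delta)+C\delta\,\bar\ell_\pm(L_0+T)=o(\delta).
\]
Choose $t\in I_4$ for which these errors are $o(\delta)$. Choose a level in $[L_0+T/2,L_0+T]$ at which $Z\le C\delta/T$. Then \eqref{L1b} gives
\begin{equation}\label{fin}
m\ge2+\frac12\int_{L_0}^{L_0+1}(G_+Z_++G_-Z_-)-\frac{C\delta}T-o(\delta).
\end{equation}

\smallskip
\noindent\emph{Step 5. The gain is of order $\delta$.}
On $[L_0,L_0+1]$ we have $Z\ge\delta/6$ and $1\le\cR\le C$. Let $K_1\ge K+t_0$. By \eqref{flux}, $\Phi_{\{r>2K_1\}}\le o(1)+C/K_1$ on this interval. So \eqref{L2} yields, for large $K_1$,
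\[
\int_{L_0}^{L_0+1}Z_{\{r>3K_1\}}\le\frac{C\delta}{\ln K_1}.
\]
Fix $K_1$ so large that $Z_{B_{3K_1}}\ge Z/2$ on at least half of the interval. By \eqref{gain} and \eqref{fin},
\[
m\ge2+\big(c-C/T-o(1)\big)\delta .
\]
For large $T$ this contradicts $m\le2$.
\end{proof}

\subsection{The only cluster is centred at the origin}
The weight in \eqref{F} is singular. We must show that a tiny mass near the vertex cannot balance a cluster.

\begin{lem}\label{reg}
There are $\var_0>0$ and $K_0>1$ such that, for large $N$ and all $d>0$,
\[
\mu(B_d)\le\var_0\quad\Longrightarrow\quad\mu(B_{d/K_0})\le\frac{\mu(B_d)}{2K_0}.
\]
\end{lem}

\begin{proof}
By dilation, let $d=1$. Let $\mu_1=\mu(B_1)\le\var$, with $\var$ small and fixed. Define $L_1$ by $Ne^{\gamma L_1}\mu_1=\var^N$. Since $V_{B_1}(L)\le e^{\gamma L}\mu_1$, we have $\cR_{B_1}(L)\le\var e^{L-L_1}$ for $L\le L_1$. By \eqref{hold} and \eqref{flux}, $\Phi_{B_{1/2}}\le C\var$ at these levels.

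Apply \eqref{L2} with $U=B_{1/2}$, with $\eta=1$ on $B_{1/4}$, and with $\lambda=\ln(1/\var)-C$. The function $I(L)=\int_{-\infty}^LZ_\eta$ satisfies $I'\ge\lambda I-C\var\mu_1$ for $L\le L_1$, and $I\le\mu_1$. By \eqref{ZM},
\[
\mu(B_{1/4}\cap\Omega_{L_1-2})\le3I(L_1-\tfrac32)\le C\Big(e^{-3\lambda/2}+\frac\var\lambda\Big)\mu_1\le\frac{C\var\mu_1}{\ln(1/\var)}.
\]
With $K_0=10/\var$, a volume bound gives
\[
\mu(B_{1/K_0}\setminus\Omega_{L_1-2})\le m\,(e^{2N'}/10)^N\mu_1=o(1)\mu_1 .
\]
It remains to take $\var_0=\var$ small enough.
\end{proof}

From now on we fix the dilation by requiring $M(0)=1/2$.

\begin{prop}\label{cen}
With this normalization, $\bc\to0$ and $r/w\to1$ in measure, $\cS\to0$, and
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{N\to\infty}\mu(\cQ_K^c)=0 .
\end{equation}
Moreover, uniformly over all measurable sets $A$,
\begin{equation}\label{ui}
\int_Aw\,r^{-2/a}\dd\mu\le C\mu(A)^{1/2}+o(1).
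\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Low levels.} On the whole cone $\Phi=M$. By \eqref{L0} and \eqref{L1}, the function $s=M^{1/(N-1)}$ satisfies $s'\ge1-s$ where $0<M<1$. Hence $1-s(L)\ge e^{-L}/(2(N-1))$ for $\min\vp<L\le0$. This gives
\[
M(L)\le\exp(-e^{-L}/2)\quad(L\le0),\qquad w\ge N^{-2},\qquad\int w^{-2}\dd\mu\le C .
\]
On $\{w\le2r\}$ we have $wr^{-2/a}\le4(1+1/w)$. The set $\{w>2r\}$ contributes to the left side of \eqref{ui} at most
\[
m\int_0^\infty\min\{2^{1-N},(N^2r)^{N-1}\}\,r^{-2/a}\dd r=o(1).
\]
This proves \eqref{ui}.

\smallskip
\emph{Step 2. For every $T$, $\bc\to0$ in measure on $\{|\vp|\le T\}$.} Suppose not. By Proposition \ref{clus} and Lemma \ref{iso}(i), there is a point $p$ with $|p|\ge c$ such that $|\bc-p|\le2N^{-1/4}$ on a part of some box of mass at least $c$. Let $\xi=p/|p|$. On this part $r\le|p|+C$, and $y_\xi-|p|\to0$ in measure by Lemma \ref{iso}(iii).

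For this step only, dilate by the factor $|p|$. Then $\mu(B_K\cap\{y_\xi>1/2\})\ge c$ for some fixed $K$. By Proposition \ref{split}, $\mu(B_{K'}\cap\{y_\xi<1/4\})\to0$ for every $K'$. In particular $\mu(B_{1/4})\to0$. Iterating Lemma \ref{reg}, we get $\int_{B_{1/4}}r^{-1}\dd\mu\to0$. It follows that
\[
\int_{\{y_\xi<0\}}r^{-1/a}\dd\mu\to0,\qquad\text{whereas}\qquad\int_{\{y_\xi>0\}}(\theta\cdot\xi)\,r^{-1/a}\dd\mu\ge c .
\]
This contradicts the first identity in \eqref{F}.

\smallskip
\emph{Step 3. No mass is left at high levels.} By Step 2, $r/w\to1$ in measure on each set $\{|\vp|\le T\}$. Consider the measure $\gamma e^{-\gamma L}\dd V\dd L$ on $\{(y,L):\vp(y)<L\}$. Its marginals are $\mu$ and $N'^2Z\dd L$. Given $y$, the variable $L-\vp(y)$ is exponential with mean $1/\gamma$. Given $L$, the point $y$ is uniform in $\Omega_L$.

Since $\cR=(N'Z)^{1/N}e^{N'L}$, we have $\cR(L)/r\to1$ in this measure on $\{|L|\le T\}$. So the number $\beta$ of $\Omega_L$ tends to $1$ in the measure $Z\dd L$ on $[-T,T]$. With Step 1, \eqref{L1} now gives, uniformly for $0\le L\le T$,
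\[
Z+M\ln M\ge M\ln m-o(1).
\]
Choose $L\in[T/2,T]$ with $Z(L)\le4/T$. We obtain $M(T)\ge m-C/T-o(1)$.

Together with Step 1 and Lemma \ref{iso}(i), this proves \eqref{tight}. The convergences in measure then hold on the whole cone. Finally $\cS\to0$, since $\sin\vartheta\le\min\{1,|\bc|/r\}$.
\end{proof}

\section{The rigidity result: completion of the proof of Theorem \ref{main}}

We keep the normalization of Proposition \ref{cen}. The precise constant $m$ in \eqref{l1} now gives a weak Poincar\'e inequality.

\begin{prop}\label{poin}
Let $X$ be maps from the cone to $\R^N$, continuous and in $W^{1,2}_{loc}$ away from the vertex. Assume that $\int_{\cQ_K}\|\nabla X\|^2\dd\nu\to0$ for every $K$. Then there are points $p\in\R^N$ such that $X-p\to0$ in measure.
\end{prop}

\begin{proof}
We first treat scalar functions $\eta$ with $1\le\eta\le2$. Let $\chi$ be a cutoff in $\ln P$, equal to $1$ on $[-K,K]$ and vanishing outside $[-K-1,K+1]$. Put
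\[
A_0=\int\eta\chi^2\dd\mu,\qquad A_1=\int\eta\chi^2\ln(\eta\chi^2)\dd\mu .
\]
Since $\cS\to0$, the integral of $Q$ over each box tends to zero. By \eqref{cut}, so does that of $\|\nabla(\sqrt\eta\,\chi)\|^2$.

Apply \eqref{flux} between a very negative level, where $M$ is small, and the level $L$. For bounded $L$ we get, uniformly,
\[
\int_{\{\vp=L\}}\eta\chi^2|J|=A_0+o(1),\qquad\int_{\{\vp=L\}}\eta\chi^2\ln(\eta\chi^2)\,|J|=A_1+o(1).
\]
Let $\psi$ vanish outside $[T,2T]$, equal $1$ on $[T+1,2T-1]$, and be linear in between. Use $F=\sqrt\eta\,\chi\,\psi(\vp)$ in \eqref{l1}. Since $\int|(\psi^2)'|=2$,
\[
\Xi\le A_0+\mu(\{\vp>T\})+o(1).
\]
The right side of \eqref{l1} is at most $C+o(1)$, with $C$ independent of $T$. By the coarea formula,
\[
(T-2)\Big(A_1+A_0\ln\frac m{A_0+\mu(\{\vp>T\})}\Big)\le C+o(1).
\]
Let $N\to\infty$, then $T\to\infty$, and then $K\to\infty$, using \eqref{tight}. With $\bar\eta=\frac1m\int\eta\dd\mu$, we obtain $\limsup\int\eta\ln(\eta/\bar\eta)\dd\mu\le0$. Hence $\int(\eta-\bar\eta)^2\dd\mu\to0$.

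For vector-valued $X$, take $\eta=\frac32+\frac12\cos(\mathsf g\cdot X+\mathsf s)$. Here $\mathsf g$ is a standard Gaussian vector and $\mathsf s$ is an independent uniform phase. Then
\[
\mathbb E\|\nabla\eta\|^2\le\|\nabla X\|^2,\qquad\mathbb E|\eta(y)-\eta(y')|^2=\tfrac14\big(1-e^{-|X(y)-X(y')|^2/2}\big).
\]
Suppose that the $\mu\otimes\mu$ integral of the last expression does not tend to zero. Then the variance of $\eta$ is bounded below with probability bounded below. By Markov's inequality, we can choose such realizations whose energies on $\cQ_{K_N}$ tend to zero, for some slowly increasing $K_N\to\infty$. This contradicts the scalar case. So the integral tends to zero, and we take $p=X(y')$ for a suitable $y'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Suppose that the theorem fails. Then there is a sequence of non-radial solutions with $N\to\infty$ and $1<m\le2$. Put
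\[
\hat\nu=P\nu,\qquad\hK=\int f^2\dd\hat\nu .
\]
Since the solutions are not radial, $0<\hK<\infty$. By \eqref{wb},
\begin{equation}\label{QK}
\int Q\dd\hat\nu\le2\hK .
\end{equation}
We shall prove that $\hK=o(\hK)$, which is absurd. Fix a cutoff $\chi$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.

\medskip
\noindent\emph{Step 1. The quantity $h$ is negligible.}
Let $H=h/(1+|v|^2)$, so that $|H|\le C$ and $|v||H|\le\sqrt{hH}$. The field $W$ of \eqref{d4} satisfies $W\cdot\theta=rf^2$, $W\cdot v=0$ and $|W|=r|v|f$. Therefore
\[
W\cdot\nabla|v|^2=-2f^2|v|^2+\frac2r\,v\cdot\Gamma W,\qquad W\cdot\nabla v_r=f^2(1-2v_r)+\frac1r\,\theta\cdot\Gamma W .
\]
It follows that $|W\cdot\nabla H|\le C(f^2+f|\Gamma|)$. Test \eqref{d4}, for $\varpi=P\cE$, with $H$. By \eqref{Gam},
\[
(N-1)\int hH\dd\hat\nu\le C\int\Big(f^2+\sqrt{Q\,hH}+f\sqrt{NQ}\Big)\dd\hat\nu .
\]
With \eqref{QK} this gives
\begin{equation}\label{hH}
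\int hH\dd\hat\nu=o(\hK).
\end{equation}
Where $|v|\ge2$ we have $hH\ge|v|^2/5$. Hence, with $F:=\chi(|v|)f\le3$,
\begin{equation}\label{fF}
\int(f^2-F^2)\dd\hat\nu\le\int_{\{|v|\ge2\}}f^2\dd\hat\nu=o(\hK).
\end{equation}

\medskip
\noindent\emph{Step 2. $Pf^2/\hK\to0$ in measure.}
Let $X=\chi(|\bc|)\,\bc/\hK^{1/2}$. On $\cQ_K\cap\{|\bc|\le3\}$ we have $r\le C_K$ and $|v|\ge c_K$. There, by \eqref{fh}, $|v-\theta|^2\le C_K(f^2+hH)$. So \eqref{gc}, \eqref{QK} and \eqref{hH} give
\[
\int_{\cQ_K}|X|^2\dd\nu\le C_K,\qquad\int_{\cQ_K}\|\nabla X\|^2\dd\nu\le\frac{C_K}N .
\]
By Propositions \ref{poin} and \ref{cen}, $\bc/\hK^{1/2}-p\to0$ in measure, for some points $p$ with $|p|\le C$.

Choose sets $A_K\subset\cQ_K$ with $\mu(\cQ_K\setminus A_K)\to0$ on which this convergence, and the convergence $r/w\to1$, are uniform. We have $P^{-1}\nu=w\mu$ and $|\bk|^2\le Q/N$. So \eqref{F}, \eqref{ui} and the Cauchy--Schwarz inequality give
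\[
\Big|\int_{A_K}v^\top r^{-1/a}\dd\nu\Big|\le\int|\bk|r^{-1/a}\dd\nu+\int_{A_K^c}fr^{-1/a}\dd\nu\le C\hK^{1/2}\big(\mu(A_K^c)^{1/4}+o(1)\big).
\]
Now $v^\top=-\bc^\top/r$. Taking the scalar product with $p$, we find
\[
\int_{A_K}|p^\top|^2r^{-1-1/a}\dd\nu\le C\mu(\cQ_K^c)^{1/4}+o(1).
\]
Letting $K\to\infty$ shows that $p^\top\to0$ in measure on every fixed box. Since $f=|\bc^\top|/r$, the claim follows from \eqref{tight}.

\medskip
It remains to upgrade this convergence in measure to convergence of the integrals.

\medskip
\noindent\emph{Step 3. Large values of $\zeta$.}
Testing $\dv J=\rho$ with $P\phi$ gives
\begin{equation}\label{tr}
\int\big(\zeta\phi+Y\cdot\nabla\phi+N'\tau\sigma\phi\big)\dd\hat\nu=0 .
\end{equation}
Take $\phi=F^2$. By \eqref{Yv} and \eqref{Gam}, $|Y\cdot\nabla F^2|\le C(f^2+f\sqrt Q)$. Hence
\begin{equation}\label{big}
\int\zeta F^2\dd\hat\nu\le C\hK .
\end{equation}

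\medskip
\noindent\emph{Step 4. Sets of small measure.}
On $\{\zeta\le K,\ |v|\le3\}$ we have $R\le2r|v|$. The formula for $\nabla v$ gives $r|\nabla f|\le|1-v_r|+f+|\Gamma|$. By \eqref{fh}, $|v||1-v_r|\le f+|h|$. Thus
\[
\|\nabla F\|^2\le C_K(f^2+hH+Q)\qquad\text{on }\{\zeta\le K\}.
\]
Fix $K$ and $\var$. Let $\chi_K$ be a cutoff in $\ln\zeta$, equal to $1$ on $[-K,K]$ and vanishing outside $[-K-1,K+1]$. Consider
\[
F_1=\chi(\zeta/K)\,P^{1/2}(F-\var)_+,\qquad F_2=\chi_K\,\big(P^{1/2}F-\var\hK^{1/2}\big)_+ .
\]
Both have bounded support. By \eqref{cut}, \eqref{QK} and \eqref{hH}, $\cD(F_i)\le C_K\hK$. Moreover,
\[
\nu(\{F_1\ne0\})\le\cK/\var^2\le C\cS/\var^2\to0,
\]
and $\nu(\{F_2\ne0\})\to0$ by Step 2. So \eqref{l2} gives $\int F_i^2\dd\nu=o(\hK)$ for $i=1,2$.

For $i=1$ we combine this with \eqref{big} and with $F^4\le4\var^2F^2+36(F-\var)_+^2$. For $i=2$ we use $\nu(\{|\ln\zeta|\le K\})\le2e^K$. Since $\var$ and $K$ are arbitrary,
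\begin{equation}\label{mid}
\int F^4\dd\hat\nu=o(\hK),\qquad\int_{\{|\ln\zeta|\le K\}}F^2\dd\hat\nu=o(\hK)\quad\text{for every }K .
\end{equation}

\medskip
\noindent\emph{Step 5. Small values of $\zeta$.}
We have $(2v_r-1)^2=1-4(f^2-h)$. So \eqref{Yv} gives, on $\{|v|\le3\}$,
\[
Y\cdot\nabla\big(f^2(2v_r-1)\big)=-2f^2+O\big(f^4+f^2|h|+f|\Gamma n|\big).
\]
Let $\chi_0=\chi(21\zeta)$, and use \eqref{tr} with $\phi=\chi_0F^2(2v_r-1)$. On the support of $\phi$ we have $\zeta\le1/7$ and $|2v_r-1|\le7$. Hence $|\zeta\phi|\le\chi_0F^2$, and $|\Gamma n|^2\le CQ/N$. We obtain
\begin{align*}
\int\chi_0F^2\dd\hat\nu\le{}&C\int\Big(F^4+F\sqrt{hH}+f\sqrt{Q/N}+F^2\sqrt Q\Big)\dd\hat\nu\\
&+C\int_{\{|v|\ge2\}}\big(f^2+f\sqrt Q\big)\dd\hat\nu+C\int_{\{2\le21\zeta\le3\}}F^2\dd\hat\nu .
\end{align*}
By \eqref{QK}, \eqref{hH}, \eqref{fF} and \eqref{mid}, the right side is $o(\hK)$.

\medskip
Combining Step 5 with \eqref{fF}, \eqref{big} and \eqref{mid}, we get $\hK\le o(\hK)+Ce^{-K}\hK$ for every large $K$. This contradicts $\hK>0$. Hence, for $N$ large, all solutions are radial, and so they are given by \eqref{rad}. \qed

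\section{The optimality of the threshold: proof of Theorem \ref{sharp}}

In this section $N$ is fixed, and constants may depend on it. Let $a_*=1+\al_*$ and $a_+=a_*+\var$. We work on the cylinder $\R\times\Sm^{N-1}$, with $t=\ln|x|$ and with the probability measure on the sphere. A bar denotes the spherical mean.

Let $\mathcal X$ be the set of functions $\psi=t_++\phi$ which are even in $\theta$ and satisfy $\nabla\phi\in L^N$ and $\nabla\phi\in L^2(\{t>0\})$. Define
\[
D(\psi)=\lim_{T\to\infty}\Big[\frac1N\int_{\{t<T\}}|\nabla\psi|^N-\bar\psi(T)+\frac T{N'}\Big]=\int B(\nabla\phi)-\bar\psi(0).
\]
Here $B=\frac1N|\nabla\phi|^N$ for $t<0$, and $B=\frac1N(|\partial_t+\nabla\phi|^N-1)-\partial_t\phi$ for $t>0$. The integrand $B$ is convex, and for $t>0$ it is comparable to $|\nabla\phi|^2+|\nabla\phi|^N$. For $a>0$ put
\[
\cF_a(\psi)=\gamma D(\psi)-\frac1a\ln\int e^{a(Nt-\gamma\psi)} .
\]
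This functional is invariant under translations in $t$ and under the addition of constants.

Suppose that $\psi$ is critical for $\cF_a$ with respect to even variations in $C_c^\infty(\R^N)$. Odd variations contribute nothing. By conformal invariance, $\Delta_N\psi$ is then a positive multiple of $|x|^{N(a-1)}e^{-a\gamma\psi}$ in $\R^N$. So $-a\gamma\psi$, plus a constant, solves \eqref{eq} with $\al=a-1$.

Using the two invariances, we call $\psi$ \emph{normalized} if $\bar\psi(0)=0$ and $Nt-\gamma\bar\psi(t)$ attains its maximum at $t=0$. This can always be arranged, since the latter function tends to $-\infty$ at both ends.

\begin{lem}\label{coer}
There is $a_-\in(0,1)$ such that $\cF_{a_-}(\psi)\ge D(\psi)-C$ for all normalized $\psi$. Each $\cF_a$ is weakly lower semicontinuous along normalized sequences with bounded $D$.
\end{lem}

\begin{proof}
For normalized $\psi$ we have $D=\int B\ge c\|\nabla\phi\|_{L^N}^N$. For $j\in\mathbb Z$, the normalization and H\"older's inequality give
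\[
Nj-\gamma\bar\psi(j)\le\min\big\{0,\,-|j|+C|j|^{1/N'}D^{1/N}\big\}.
\]
Trudinger's inequality gives
\[
\int_{\{j<t<j+1\}}e^{a\gamma|\phi-\bar\phi(j)|}\le Ce^{Ca^ND}.
\]
Summing over $j$, we obtain
\[
\frac1a\ln\int e^{a(Nt-\gamma\psi)}\le Ca^{N-1}D+C_a\ln(2+D).
\]
The first claim follows for small $a_-$. When $D$ is bounded, the same estimates show that the exponentials are uniformly integrable and have uniformly small tails. So the second term of $\cF_a$ is weakly continuous. The first term is lower semicontinuous by convexity.
\end{proof}

\noindent{\bf Proof of Theorem \ref{sharp}.}
For $\Lambda>0$ consider
\[
\mathcal G_\Lambda(\psi)=\max_{a_-\le a\le a_+}\Big[\cF_a(\psi)-\Lambda\Big(\frac1a-\frac1{a_+}\Big)\Big].
\]
By Lemma \ref{coer}, $\mathcal G_\Lambda$ has a minimizer $\psi$ in $\mathcal X$. By H\"older's inequality the bracket is strictly concave in $1/a$. So, for this $\psi$, the maximum is attained at a unique $a$.

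Let $\eta\in C_c^\infty(\R^N)$ be even, and let $a_s$ be the maximizer for $\psi+s\eta$. Then $a_s\to a$ as $s\to0$. Minimality gives $\cF_{a_s}(\psi+s\eta)\ge\cF_{a_s}(\psi)$. Dividing by $s$ and letting $s\to0^\pm$, we see that $\psi$ is critical for $\cF_a$. It therefore yields an even solution of \eqref{eq} with $\al=a-1\le\al_*+\var$.

We now choose $\Lambda$ so that this solution is not radial. By \eqref{rad}, a radial solution corresponds, up to the invariances, to $\frac1{aN'}\ln(1+e^{aN't})$. On these functions, with $a\in[a_-,a_+]$, we have $\mathcal G_\Lambda\ge\cF_{a_+}\ge-C_0$, where $C_0$ does not depend on $\Lambda$.

On the other hand, fix $p\in\R^N$ with $|p|=1/2$, and let
\[
\psi_k=t_+-\frac1{a_*}\sum_\pm\min\Big\{k,\ \ln_+\frac1{4|x\mp p|}\Big\}.
\]
Since $a_*^{N-1}=2$, we have $D(\psi_k)=\frac2Na_*^{-N}k=\frac k{Na_*}$. Keeping only the balls $\{|x\mp p|<e^{-k}/4\}$ in the exponential integral, we find
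\[
\cF_{a_+}(\psi_k)\le N\Big(\frac1{a_+}-\frac1{a_*}\Big)k+C\to-\infty\qquad(k\to\infty).
\]
Fix $k$ with $\cF_{a_+}(\psi_k)<-C_0$. As $\Lambda\to\infty$, $\mathcal G_\Lambda(\psi_k)\to\cF_{a_+}(\psi_k)$. So for large $\Lambda$ we have $\min\mathcal G_\Lambda<-C_0$, and the minimizer is not radial.

For $-1<\al\le0$, every even solution is radial by \cite{E1,CEL}. For $0<\al\le\al_*$, every solution is radial by Theorem \ref{main}. Hence $\al\in(\al_*,\al_*+\var]$. \qed

\end{document}
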